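# The quasi-periodic quantum Ising transition at generic wavevector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong quasi-periodic modulation of the quantum Ising chain has been argued, largely from numerics at the golden mean, to produce a dynamical exponent $z\approx1.9$ and a logarithmically enhanced correlation length. We determine the critical energy scales for every irrational wavevector, up to powers of the length, as an explicit sum over its continued fraction. For almost every wavevector we prove that $z$ is infinite: at typical lengths $\ell$ the running exponent grows as $\kappa\log\log\ell$. The coefficient $\kappa$ is independent of the wavevector, and we obtain it exactly. For generic zero-mean sinusoidal couplings, $\kappa=42\zeta(3)/\pi^4$. A special case proves the scaling that Yeo and Crowley predicted at the centre of the Hofstadter spectrum. We also prove that mean and typical spin correlations in the paramagnet have exactly the same decay length. Thus $\nu=1$ without logarithmic correction, including at the golden mean.

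---

The fate of a modulated Ising transition depends on how far the local couplings wander from criticality. Weak smooth quasi-periodic (QP) modulation leaves the clean transition intact [1], whereas randomness leads to activated dynamics [2]. Crowley, Chandran and Laumann identified an intermediate QP Ising transition, which occurs when the coupling functions have zeros or jumps [3]. Their analysis covers badly approximable wavevectors, a set of measure zero. In this article we treat all irrational wavevectors. For almost all of them, power-law dynamical scaling fails and is replaced by a universal law with an exactly calculable coefficient.

The available values of $z$ at the generic QP Ising transition come from numerics, a Gaussian estimate and an uncontrolled decimation scheme [3–6]. The closest work to ours is that of Yeo and Crowley [7]. They used a semiclassical renormalisation group to predict $z\propto\log\log\ell$ in the Harper–Hofstadter model, and conjectured similar behaviour in other incommensurate systems. We prove this conjecture for the Ising chain, and we prove their band-centre prediction. In number theory, related growth laws are known for the extremes of Sudler products, sawtooth sums and discrepancies of rational intervals [8–10]. The Ising chain requires an estimate that is uniform in the phase and in the positions of several singularities, which we supply.

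We consider the Hamiltonian

$$
H=-\frac12\sum_j\left(J_j\sigma^x_j\sigma^x_{j+1}+\Gamma_j\sigma^z_j\right),\qquad J_j=J(x+j\alpha),\quad \Gamma_j=\Gamma(x+j\alpha). \tag{1}
$$

Here $\alpha=Q/2\pi\in(0,1)$ is irrational, $J$ and $\Gamma$ have period one, and $[\cdot]$ denotes the average over the phase $x$. Spin rotations allow us to replace the couplings by their absolute values.

Let $\lambda(x)=\log|2\sin\pi x|$. We assume that each of $\log|J|$ and $\log|\Gamma|$ is a function of bounded variation plus finitely many terms $c\,\lambda(x-\theta)$ with $c>0$. This includes smooth couplings with zeros $\theta$ of finite order $c$, as well as step modulation. The reduced coupling and its wandering are

$$
\delta(x)=\log|\Gamma(x)/J(x)|,\qquad S_N(x)=\sum_{j=0}^{N-1}\delta(x+j\alpha).
$$

The chain is critical when $[\delta]=0$.

The fermionic excitation energies are the singular values of the bidiagonal matrix $D$ given by $(D\psi)_j=\Gamma_j\psi_j-J_j\psi_{j+1}$ [11]. Let $n(\epsilon)$ be the number of these energies per site in $[0,\epsilon]$. We define the energy scale and the running dynamical exponent at length $\ell$ by

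$$
\epsilon(\ell)=\inf\{\epsilon:n(\epsilon)\ge1/\ell\},\qquad z(\ell)=\frac{\log(1/\epsilon(\ell))}{\log\ell}. \tag{2}
$$

A power law $n(\epsilon)\sim\epsilon^{1/z}$ would give $z(\ell)\to z$. We now state the results, all of which are proved in the appendices.

*Energy scales—* Let $\alpha$ have partial quotients $a_1,a_2,\dots$ and convergents $p_k/q_k$, with $q_0=1$. Write $\operatorname{osc}$ for the maximum minus the minimum. At criticality, set

$$
W_q=\operatorname*{osc}_{y}\int_0^y\sum_{j=0}^{q-1}\delta\!\left(\frac{t+j}{q}\right)dt,\qquad E_m=\sum_{k=0}^{m-1}a_{k+1}W_{q_k}. \tag{3}
$$

The integrand is the total reduced coupling in a cell of $q$ sites. For $q=q_k$ it drifts through one period in about $a_{k+1}$ cells, creating a barrier of height $a_{k+1}W_{q_k}$. Our first result is that these barriers add.

**Result I** (Apps. A and B). *Let $[\delta]=0$. There is a constant $C$ such that, for every irrational $\alpha$ and every $q_m\ge C$,*

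$$
n\!\left(q_m^{-C}e^{-E_m}\right)\le\frac{2}{q_m},\qquad n\!\left(q_m^{C}e^{-E_m}\right)\ge\frac1{4q_m}. \tag{4}
$$

*The constant depends only on the number and orders of the zeros and on the size and variation of the bounded parts. It is independent of $\alpha$ and of the positions of the zeros.*

For badly approximable $\alpha$ we have $E_m=O(\log q_m)$, so $z(\ell)$ is bounded, in agreement with Ref. [3]. For generic $\alpha$, the factor $e^{-E_m}$ dominates all powers of $q_m$.

*Dynamical scaling—* With $\varphi$ Euler's totient function, define

$$
\kappa_\ell=\frac{2}{\log\ell}\sum_{q\le\ell}\frac{\varphi(q)W_q}{q^2}. \tag{5}
$$

This does not involve $\alpha$. If the bounded parts of $\log|J|$ and $\log|\Gamma|$ are piecewise $C^2$, then $\kappa_\ell$ has a limit $\kappa$. The limit is positive precisely when $\delta$ has a jump or a logarithmic singularity (App. D).

**Result II** (App. C). *Fix critical couplings and draw $\alpha$ uniformly from $(0,1)$. For large $\ell$ and $1\le t\le\log\ell$,*

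$$
\operatorname{Prob}\Big(\,|z(\ell)-\kappa_\ell\log\log\ell|>t\,\Big)\le \frac{C}{\sqrt t}. \tag{6}
$$

*If $\kappa_\ell\to\kappa>0$, then for almost every $\alpha$,*

$$
\liminf_{\ell\to\infty}\frac{z(\ell)}{\log\log\ell}=\kappa,\qquad \limsup_{\ell\to\infty}\frac{z(\ell)}{\log\log\ell}=\infty. \tag{7}
$$

*Moreover, the ratio tends to $\kappa$ outside a set of density zero in the variable $\log\log\ell$.*

In particular, $n(\epsilon)$ vanishes more slowly than any power of $\epsilon$. The infinite upper limit comes from rare, very large partial quotients.

*Universal coefficients—* Consider $J=\bar J+A_J\cos2\pi x$ and $\Gamma=\bar\Gamma+A_\Gamma\cos2\pi(x-\chi)$. The self-dual line $BC$ of Ref. [3] is $0\le\bar J=\bar\Gamma\le A_J=A_\Gamma$. In its interior, suppose that $1$, $\chi$ and the spacing of the zeros of $J$ are rationally independent. Then

$$
\kappa=\frac{6}{\pi^3}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{db\,dc}{(2\pi)^2}\operatorname*{osc}_t\Big\{\mathrm{Cl}_2(t)+\mathrm{Cl}_2(t+b)-\mathrm{Cl}_2(t+c)-\mathrm{Cl}_2(t+b+c)\Big\}, \tag{8}
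$$

where $\mathrm{Cl}_2(t)=\sum_{k\ge1}k^{-2}\sin kt$. No microscopic parameter remains in this expression. Several other cases have closed forms, with $G$ denoting Catalan's constant:

| Critical couplings | $\kappa$ |
|---|---|
| $\bar J=\bar\Gamma=0$, irrational $\chi$ | $42\zeta(3)/\pi^4$ |
| Multicritical point $\bar J=\bar\Gamma=A_J=A_\Gamma$, irrational $\chi$ | $84\zeta(3)/\pi^4$ |
| $\delta$ a square wave with jump $h$ and irrational duty cycle | $2h/\pi^2$ |
| $\bar J=\bar\Gamma=0$, $\chi=\alpha/2$ | $16G/\pi^3$ |

In the last row the couplings depend on $\alpha$, but Result II still holds. With amplitudes equal to $2$, $n(\epsilon)$ is then the fraction of states in $[-\epsilon,\epsilon]$ for the critical Harper model at flux $\alpha$. This proves the band-centre scaling predicted in Ref. [7], including its coefficient.

*Correlation length—* Let $\mathcal C_r=|\langle\sigma_0^x\sigma_r^x\rangle|$ in the ground state, and let $\|\cdot\|$ denote distance to the nearest integer.

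**Result III** (App. E). *Let $[\delta]>0$ and let the zeros of $\Gamma$ be simple. Suppose that, for some $c>0$ and $\tau\ge1$, the quantity $c(1+|j|)^{-\tau}$ is a lower bound on $\|j\alpha\|$ for $j\ne0$, and on $\|\theta-\theta'+j\alpha\|$ for all $j$ and all distinct zeros $\theta,\theta'$ of $\Gamma$. Then*

$$
-\lim_{r\to\infty}\frac{\log[\mathcal C_r]}{r}=-\lim_{r\to\infty}\frac{[\log\mathcal C_r]}{r}=[\delta]. \tag{9}
$$

The hypothesis holds at the golden mean for almost every spacing of the zeros, and for almost every $\alpha$ at any fixed spacing. Hence $\xi=\xi_{\rm typ}=1/[\delta]$ exactly. Refs. [3,4] proposed $\xi\sim[\delta]^{-1}\log^{1/2}(1/[\delta])$ for the mean correlations. That scale might mark a crossover, but it is not their decay length.

The same length bounds the localisation length, defined as the inverse Lyapunov exponent. In the sinusoidal model, the QP ferromagnet is the region where $J$ has zeros and $[\delta]<0$, and the QP paramagnet is its dual. Throughout both phases, for every irrational $\alpha$ and every energy,

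$$
\xi_{\rm loc}(\epsilon)\le\xi_{\rm loc}(0)=1/|[\delta]|. \tag{10}
$$

This follows from Herman's method [12] (App. F).

*Critical correlations—* At $[\delta]=0$, let $\mathcal C^{\rm open}$ be the end-to-end correlation of an open chain of $2q_m$ sites. App. E shows that

$$
[\log\mathcal C^{\rm open}]=-E_m+O(\log q_m),\qquad \max_{q_m<r<3q_m}[\mathcal C_r]\ge q_m^{-C}. \tag{11}
$$

For $\kappa>0$ and almost every $\alpha$, typical end-to-end correlations at these lengths therefore decay faster than any power. Mean bulk correlations do not.

*Discussion—* At a generic wavevector, the QP Ising transition combines the clean value $\nu=1$ with an infinite dynamical exponent. The divergence is slow: $\kappa\log\log\ell$ changes by only $\kappa\log2$ between $\ell=10^3$ and $10^6$. It could easily be mistaken for a finite exponent.

The coefficient $\kappa$ depends only on the singularities of $\delta$. Its stability under smooth changes that preserve those singularities and criticality is therefore exact.

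Our method does not give the numerical value of $z$ at the golden mean, where the power-law factors in Eq. (4) matter. The bulk scaling dimensions, the limiting distribution of the fluctuations in Eq. (6), and the effect of interactions also remain open.

## Appendix A: Range of the wandering for arbitrary irrational $\alpha$

Throughout this appendix $[\delta]=0$, $q_m$ is large, and implied constants have the uniformity stated in Result I. Call a phase $x$ *good* if the points $x+j\alpha$, $0\le j\le3q_m$, are at least $q_m^{-3}$ from every zero of $J$ and $\Gamma$. The remaining phases have measure $O(q_m^{-2})$. We show that for good $x$,

$$
\operatorname*{osc}_{0\le N<q_m}S_N=E_m+O(\log q_m), \tag{A1}
$$

$$
S_{N+q_m}-S_N=O(\log q_m),\qquad 0\le N\le2q_m. \tag{A2}
$$

Put $\eta_k=q_k\alpha-p_k$ and $\tilde a_k=1/(q_k|\eta_k|)$. We use the standard relations

$$
\frac1{2q_{k+1}}<|\eta_k|<\frac1{q_{k+1}},\qquad a_{k+1}<\tilde a_k<a_{k+1}+2,\qquad a_{k+1}|\eta_k|=|\eta_{k-1}|-|\eta_{k+1}|,
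$$

together with $\|j\alpha\|\ge|\eta_k|$ for $0<j<q_{k+1}$. Since $q_{k+2}\ge2q_k$ and $q_m\ge a_1\cdots a_m$,

$$
\sum_{k<m}\log(2\tilde a_k)=O(\log q_m). \tag{A3}
$$

We also use the Denjoy–Koksma inequality. For coprime $p,q$ and $|\beta-p/q|\le q^{-2}$, it states that

$$
\sum_{j<q}f(y+j\beta)=q\int_0^1 f+O(\operatorname{Var}f). \tag{A4}
$$

The truncation $\lambda_\rho(x)=\lambda(\max(\|x\|,\rho))$ has variation $O(\log(1/\rho))$ and mean $O(\rho)$. For $\rho=q_m^{-3}$, truncating the singularities of $\delta$ does not change it along a good orbit. Thus (A4) gives (A2).

### 1. Decomposition into levels

For a function $f$ of mean zero, write

$$
S_Nf(x)=\sum_{j<N}f(x+j\alpha),\qquad P_qf(x)=\sum_{j<q}f(x+j/q).
$$

We have $P_q\lambda(x)=\lambda(qx)$, and $P_qg=O(\operatorname{Var}g)$ for $g$ of mean zero. Hence $W_q$ is bounded. Also, for any interval $K$ of length at most $3|\eta_k|$,

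$$
\frac1{|\eta_k|}\int_K|P_{q_k}\delta|=O(\log 2\tilde a_k). \tag{A5}
$$

Every $N<q_m$ can be written as $N=\sum_{k<m}b_kq_k$ with $0\le b_k\le a_{k+1}$. Fix any such expansion and define

$$
y_k=x+\sum_{k<i<m}b_i\eta_i,\qquad I_kf(y)=\frac1{\eta_k}\int_0^{b_k\eta_k}P_{q_k}f(y+t)\,dt,
$$

$$
R_kf=S_{b_kq_k}f(y_k)-I_kf(y_k).
$$

Cutting the orbit into consecutive blocks gives $S_Nf(x)=\sum_k\{I_kf(y_k)+R_kf\}$. A telescoping sum gives $|y_k-x|\le2|\eta_k|$. By (A3) and (A5), therefore,

$$
S_N(x)=\sum_{k<m}I_k\delta(x)+\sum_{k<m}R_k\delta+O(\log q_m). \tag{A6}
$$

The main task is to show that $\sum_kR_k\delta=O(\log q_m)$.

### 2. Two bounds on the error at one level

Drop the index $k$, put $u(t)=S_qf(y+t)$, and note that $|b\eta|\le1/q$. Then

$$
Rf=\Big\{\sum_{i<b}u(i\eta)-\frac1\eta\int_0^{b\eta}u\,dt\Big\}+\frac1\eta\int_0^{b\eta}\sum_{j<q}\big\{f(y+t+j\alpha)-f(y+t+jp/q)\big\}\,dt. \tag{A7}
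$$

For a given $j$, all arguments of $f$ lie in the interval $K_j$ of radius $2/q$ about $y+jp/q$. These intervals cover the circle at most five times.

The first term of (A7) is at most the variation of $u$ between $0$ and $b\eta$. In the second term, each pair of arguments differs by at most $|\eta|$. Each term is therefore bounded by $\sum_j\operatorname{Var}_{K_j}f$, and

$$
R_kf=O(\operatorname{Var}f). \tag{A8}
$$

Functions of bounded variation thus contribute $O(m)=O(\log q_m)$ in total.

To handle the logarithms we need a sharper bound for the mean-zero tent functions

$$
T_s(x)=\max(1-\|x\|/s,\,0)-s,\qquad 0<s\le\tfrac12.
$$

Let $f$ be a translate of $T_s$. Let $M$ be the supremum of $|\sum_{j<L}f'(w+j\beta)|$ over all $w$, all $L\le q$, and all $\beta$ between $p/q$ and $\alpha$.

The first term of (A7) is at most $|b\eta|M\le M/q$. The integrand of the second equals

$$
\int_{p/q}^{\alpha}\sum_{j<q}j\,f'(y+t+j\beta)\,d\beta,
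$$

which is at most $|\eta|M$ by summation by parts. The second term is thus also at most $M/q$.

For any $i\le k$, each such $\beta$ satisfies $|\beta-p_i/q_i|\le q_i^{-2}$. Split the sum defining $M$ into blocks of length $q_i$. Apply (A4) to $f'$ on the complete blocks and to $|f'|$ on the remainder. Since $\operatorname{Var}f'=O(1/s)$ and $\int|f'|=2$, this gives $M=O(q_k/(sq_i)+q_i)$. Consequently

$$
R_kf=O\!\left(\frac1{sq_i}+\frac{q_i}{q_k}\right)\qquad\text{for every } i\le k. \tag{A9}
$$

### 3. Summing the errors

Let $f$ again be a translate of $T_s$, and choose $l$ with $q_l\le1/s<q_{l+1}$.

* For $k>l$, take $i=\lceil(k+l+1)/2\rceil$ in (A9). This gives $R_kf=O(2^{-(k-l)/4})$.
* For $k=l$, Eq. (A8) gives $R_kf=O(1)$.
* The blocks with $k<l$ form a single orbit segment of length at most $2q_l\le2/s$. Any $q_l$ consecutive points are at least $s/2$ apart, so the sum of $f$ over the segment is $O(1)$. Also $|I_kf|\le|\eta_k|^{-1}\int|f|=O(sq_{k+1})$, which sums to $O(1)$ over $k<l$.

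Therefore $\sum_{k<m}R_kf=O(1)$, uniformly in $s$.

If $f$ is centred on a zero of $J$ or $\Gamma$ and $s<q_m^{-3}$, then $f=-s$ along a good orbit. The bound then improves to $O(sq_m)$.

Direct integration gives

$$
\lambda(x)=-\int_0^{1/2}T_s(x)\frac{ds}{s}+\left\{\log\frac{|\sin\pi x|}{\|x\|}+2\|x\|-\frac32\right\}.
$$

The term in braces has bounded variation and mean zero. Integrating the tent bounds against $ds/s$ now yields $\sum_kR_k\delta=O(\log q_m)$.

### 4. The range

Let $\Phi_k$ be a primitive of $P_{q_k}\delta$. It has period $1/q_k$ and oscillation $W_{q_k}/q_k$. We have shown that

$$
S_N(x)=\sum_{k<m}\frac{\Phi_k(x+b_k\eta_k)-\Phi_k(x)}{\eta_k}+O(\log q_m).
$$

The $k$th term depends only on the digit $b_k$, and its oscillation is at most $\tilde a_kW_{q_k}$. This gives the upper bound in (A1).

Conversely, every choice of digits $0\le b_k<a_{k+1}$ gives $N<q_m$. The corresponding points $x+b_k\eta_k$ come within $3|\eta_k|$ of every point modulo $1/q_k$. By (A5), each term can be brought within $O(\log2\tilde a_k)$ of either extreme allowed by $\Phi_k$, independently of the other terms. Eq. (A3) then gives the lower bound.

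## Appendix B: Bounds on the density of states

Here we deduce Result I. Write $q=q_m$. On an open chain,

$$
(D^{-1})_{ij}=e^{S_i-S_j}/\Gamma_j\quad\text{for } i\le j, \tag{B1}
$$

and the other entries vanish.

For the upper bound, cut the chain into blocks of $q$ sites. Each cut is a rank-one change of $D$, so it alters the number of singular values below $\epsilon$ by at most one. On a block with a good starting phase, $\Gamma_j\ge q^{-O(1)}$. By (A1) and (B1), such a block has no singular value in $[0,q^{-C}e^{-E_m}]$ if $C$ is large enough. The starting phases equidistribute, so the other blocks contain a fraction $O(q^{-2})$ of the sites. Hence

$$
n(q^{-C}e^{-E_m})\le 1/q+O(q^{-2})\le2/q.
$$

For the lower bound, divide the chain into windows of $3q$ sites. In a window with a good starting phase, let $i_-$ and $i_+$ minimise and maximise $S_j$ on $0\le j<q$. Set $\psi_j=e^{S_j}$ for $i_-<j\le i_-+2q$, and $\psi_j=0$ elsewhere.

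Since $\Gamma_je^{S_j}=J_je^{S_{j+1}}$, the vector $D\psi$ is supported on the two sites $j=i_-$ and $j=i_-+2q$. Its entries there have modulus $\Gamma_je^{S_j}$. The support of $\psi$ contains $i_++q$, so (A1) and (A2) give

$$
\|D\psi\|_2\le q^Ce^{-E_m}\|\psi\|_2 .
$$

Vectors from different windows have disjoint supports, as do their images. The min–max principle gives

$$
n(q^Ce^{-E_m})\ge\frac{1-O(q^{-2})}{3q}\ge\frac1{4q}.
$$

## Appendix C: Scaling for almost every $\alpha$

To prove Result II we use Theorems 1 and 2 of Koukoulopoulos, Maynard and Yang [13]. For $g:\mathbb N\to[0,1/2]$, let $\mathcal N$ count the reduced fractions with $q\le\ell$ and $|\alpha-p/q|<g(q)/q$. For uniform $\alpha$, its mean is $\Psi=2\sum_{q\le\ell}\varphi(q)g(q)/q$. Its variance is $O(\Psi+\Psi^{3/2})$ with an absolute constant. If $\Psi\to\infty$ as $\ell\to\infty$, then $\mathcal N\to\infty$ almost surely.

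### 1. Convergence in probability

Put

$$
\Lambda=\log\ell,\qquad X_\ell=\sum_{q_k\le\ell}a_{k+1}W_{q_k},\qquad v_0=1+2\sup_qW_q.
$$

For $v\ge v_0$, let $\mathcal N(v)$ be the count with $g(q)=W_q/(vq)$. Its mean is $\kappa_\ell\Lambda/v$. By Legendre's criterion, every fraction counted is a convergent. Thus $\mathcal N(v)$ counts the indices $k$ with $q_k\le\ell$ and $\tilde a_kW_{q_k}>v$. As only $O(\Lambda)$ indices have $q_k\le\ell$,

$$
X_\ell=\int_{v_0}^\infty\mathcal N(v)\,dv+O(\Lambda). \tag{C1}
$$

For $v\le\Lambda$, the standard deviation of $\mathcal N(v)$ is $O((\Lambda/v)^{3/4})$. Hence, for $v_0\le V\le\Lambda$,

$$
\mathbb E\left|\int_{v_0}^V\mathcal N(v)\,dv-\kappa_\ell\Lambda\log\frac V{v_0}\right|=O(\Lambda^{3/4}V^{1/4}). \tag{C2}
$$

Take $V=\Lambda$. The part of (C1) with $\Lambda<v<t\Lambda$ has mean $O(\Lambda\log t)$. The part with $v\ge t\Lambda$ vanishes except with probability $O(1/t)$. Markov's inequality gives

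$$
\operatorname{Prob}\big(|X_\ell-\kappa_\ell\Lambda\log\Lambda|>t\Lambda\big)=O\!\left(\frac{1+\log t}{t}\right). \tag{C3}
$$

A union bound over fractions shows that, except with probability $O(\Lambda^{-2})$, we have $a_{k+1}\le\Lambda^3$ whenever $q_k\le2\ell$. On this event the first denominator above $2\ell$ is $O(\ell\Lambda^3)$, and the first above $\ell/\Lambda^4$ is at most $\ell/4$. Applying Eq. (4) at these two denominators gives

$$
X_{\ell/\Lambda^4}-O(\Lambda)\le\log\frac1{\epsilon(\ell)}\le X_{2\ell}+O(\Lambda). \tag{C4}
$$

Replacing $\ell$ by $2\ell$ or $\ell/\Lambda^4$ changes $\kappa_\ell\Lambda\log\Lambda$ by $O(\log^2\Lambda)$. Eqs. (C3) and (C4) therefore prove Eq. (6).

### 2. Almost sure statements

Almost surely $a_k\le k^2$ for all large $k$, so (C4) holds for all large $\ell$.

Fix $0<\beta<1$ and take $V=\Lambda^{1-\beta}$ in (C2). The deviation exceeds $\Lambda$ with probability $O(\Lambda^{-\beta/4})$, which is summable along $\Lambda=(1+\beta)^j$. By Borel–Cantelli and the monotonicity of $X_\ell$,

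$$
\liminf_{\ell\to\infty}\frac{X_\ell}{\Lambda\log\Lambda}\ge\kappa\,\frac{1-\beta}{1+\beta}.
$$

Letting $\beta\to0$ shows that the lower limit in Eq. (7) is at least $\kappa$.

Next put $s=\log\log\ell$, and call $s$ exceptional if $|z(\ell)-\kappa_\ell s|>\sqrt s$. By Eq. (6), the exceptional values $s\le Y$ have expected measure $O(Y^{3/4})$. Markov's inequality and Borel–Cantelli along $Y=2^j$ make this measure $O(Y^{7/8})$ almost surely. This proves convergence outside a set of density zero, and so the lower limit equals $\kappa$.

Finally, for any integer $M$, take $g(q)=W_q/(Mq\log q\log\log q)$ at large $q$. Since $\kappa>0$, partial summation of Eq. (5) shows that $\Psi$ diverges. Almost surely, then, $\tilde a_kW_{q_k}>M\log q_k\log\log q_k$ infinitely often. By (C4), the upper limit in Eq. (7) is infinite.

## Appendix D: Exact values of $\kappa$

### 1. Existence and positivity

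In the piecewise $C^2$ case we can write

$$
\delta(x)=g(x)+\sum_if_i(x-\theta_i),\qquad f_i(x)=c_i\lambda(x)+d_i\big(\{x\}-\tfrac12\big).
$$

Here $\{x\}$ is the fractional part, the $\theta_i$ are distinct, and $g$ is continuous with mean zero. The Fourier coefficients of $g$ are $O(k^{-2})$, so $P_qg=O(1/q)$. Since $P_qf_i(x)=f_i(qx)$,

$$
W_q=\mathcal W(q\boldsymbol\theta)+O(1/q),\qquad \mathcal W(\mathbf v)=\operatorname*{osc}_y\int_0^y\sum_if_i(t-v_i)\,dt.
$$

The function $\mathcal W$ is continuous and invariant under a common shift, so we may set $\theta_1=0$.

Insert the Möbius expansion $\varphi(q)/q=\sum_{d\mid q}\mu(d)/d$ into Eq. (5). Weyl's theorem and dominated convergence give

$$
\kappa=2\sum_{d\ge1}\frac{\mu(d)}{d^2}\langle\mathcal W\rangle_d, \tag{D1}
$$

where $\langle\cdot\rangle_d$ is the mean over the closure of the multiples of $d\boldsymbol\theta$. If the closure for $d=1$ is connected, all these means agree, and

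$$
\kappa=\frac{12}{\pi^2}\langle\mathcal W\rangle_1. \tag{D2}
$$

Without singularities, $\kappa=0$. Otherwise $\mathcal W(\boldsymbol\theta)>0$, so $W_q$ is bounded away from zero on a set of integers of positive density. Since $q/\varphi(q)$ has bounded mean, $\varphi(q)/q$ is also bounded away from zero on a subset of positive lower density. Thus $\kappa>0$.

### 2. Sinusoids and square waves

Eq. (8) follows from (D2) and $\int_0^y\lambda=-\mathrm{Cl}_2(2\pi y)/2\pi$.

Let $\mathcal W_0(v)$ be the oscillation of the primitive of $\lambda(y)-\lambda(y-v)$. This integrand changes sign exactly twice, so $\mathcal W_0(v)$ is the integral of its positive part. Since $\lambda$ has mean zero,

$$
\int_0^1\mathcal W_0\,dv=\int_0^1\!\!\int_0^1\max\{\lambda(y),\lambda(y')\}\,dy\,dy'=8\int_0^{1/2}y\,\lambda(y)\,dy=\frac{7\zeta(3)}{2\pi^2}. \tag{D3}
$$

The last step uses $\lambda(y)=-\sum_{k\ge1}k^{-1}\cos2\pi ky$. This integral is Smyth's Mahler measure of $1+x+y+z$ [14].

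At the multicritical point each coupling has one double zero. Then $\mathcal W=2\mathcal W_0$ and $\kappa=84\zeta(3)/\pi^4$.

For $\bar J=\bar\Gamma=0$, we have $W_q=\frac12\mathcal W_0(2q\chi)$ for odd $q$ and $W_q=2\mathcal W_0(q\chi)$ for even $q$. In units of (D3), $\langle\mathcal W\rangle_d$ is $5/4$ for odd $d$ and $2$ for even $d$. The corresponding sums of $\mu(d)/d^2$ are $8/\pi^2$ and $-2/\pi^2$. Eq. (D1) gives $\kappa=42\zeta(3)/\pi^4$.

For a square wave, $\mathcal W=hv(1-v)$ with $0\le v<1$, so $\kappa=2h/\pi^2$. This matches the growth coefficient that Borda obtained for the range of the sums at rational duty cycles [10].

### 3. The Harper model

Take $\Gamma_j=2\sin2\pi(x+j\alpha)$ and $J_j=2\sin2\pi(x+(j+\frac12)\alpha)$. The energies $\pm\epsilon$ are those of a chain with hopping $2\sin(2\pi x+\pi j\alpha)$ on bond $j$. This is the known chiral-gauge form of the Harper model [15].

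To compare the densities of states, write the hopping operator as $U+V+U^\dagger+V^\dagger$. Here $U$ and $V$ are the lattice shift multiplied by $e^{\pm i(2\pi x+\pi j\alpha-\pi/2)}$. They satisfy $UV=e^{2\pi i\alpha}VU$, and the phase-averaged diagonal of $U^aV^b$ vanishes unless $a=b=0$. The Harper translations obey the same two rules. All moments of the two densities of states therefore coincide.

The integrand in Eq. (3) is now

$$
\lambda(t)+\lambda(t+q/2)-\lambda(t+q\alpha/2)-\lambda(t+q/2+q\alpha/2).
$$

For $q=q_k$, replacing $q\alpha$ by $p_k$ changes $W_q$ by $O(|\eta_k|\log(2/|\eta_k|))$. The resulting change in $E_m$ is

$$
O\Big(\sum_{k<m}q_k^{-1}\log2q_{k+1}\Big)=O(\log q_m).
$$

After this replacement, the integrand vanishes for odd $q$. For even $q$, $p_k$ is odd and the integrand is $2\log|\tan\pi t|$, whose primitive has oscillation $4G/\pi$.

Result I is uniform in the positions of the zeros. It therefore holds with weights $4G/\pi$ for even $q$ and $0$ for odd $q$. These weights are independent of $\alpha$, so App. C applies unchanged. Finally,

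$$
\sum_{q\le\ell,\ q\text{ even}}\frac{\varphi(q)}{q^2}=\frac2{\pi^2}\log\ell+O(1),
$$

which gives $\kappa_\ell=16G/\pi^3+O(1/\log\ell)$.

## Appendix E: Spin correlations

We use the Griffiths inequalities [16]. For non-negative couplings, $\langle\sigma^x_0\sigma^x_r\rangle$ is non-decreasing in each $J_j$ and non-increasing in each $\Gamma_j$. The infinite chain is the limit of open chains.

### 1. Lower bound

Removing all bonds outside $0,\dots,r$ gives $\mathcal C_r\ge\mathcal C^{\rm open}$, the end-to-end correlation of that segment. In the free-fermion solution [11], $\mathcal C^{\rm open}$ is the modulus of the $(r,0)$ entry of

$$
D(D^TD)^{-1/2}=\frac2\pi\int_0^\infty D(D^TD+\omega^2)^{-1}d\omega.
$$

Let $\epsilon_k$ be the singular values of $D$. Cramer's rule for the tridiagonal matrix $D^TD+\omega^2$ gives

$$
\mathcal C^{\rm open}=\frac2\pi(D^{-1})_{0r}\int_0^\infty\frac{d\omega}{\prod_k(1+\omega^2/\epsilon_k^2)}.
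$$

Put $F^2=\sum_k\epsilon_k^{-2}=\sum_{ij}(D^{-1})_{ij}^2$. The product lies between $1+\omega^2F^2$ and $e^{\omega^2F^2}$, so

$$
\frac{(D^{-1})_{0r}}{\sqrt\pi\,F}\le\mathcal C^{\rm open}\le\frac{(D^{-1})_{0r}}{F}. \tag{E1}
$$

For $[\delta]>0$, Eq. (B1) implies

$$
\log F\le\log(r+1)+2\max_{j\le r}|S_j-j[\delta]|+\max_{j\le r}|\log\Gamma_j|.
$$

The right side divided by $r$ tends to zero almost everywhere, by the ergodic theorem. It is uniformly integrable, being dominated by ergodic averages of an integrable function. Its mean therefore also tends to zero, and

$$
[\log\mathcal C_r]\ge-r[\delta]-o(r). \tag{E2}
$$

### 2. Upper bound

Setting $\Gamma_r=0$ can only increase $\mathcal C_r$. Work in a finite chain at positive temperature. The Majorana operators $\gamma_{2j}=\sigma_j^x\prod_{i<j}\sigma^z_i$ and $\gamma_{2j+1}=\sigma_j^y\prod_{i<j}\sigma^z_i$ satisfy

$$
\Big[H,\sum_j\psi_j\gamma_{2j}\Big]=-i\sum_j(D\psi)_j\gamma_{2j+1}.
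$$

Extend $S_j$ to negative $j$ by $S_{j+1}-S_j=\delta(x+j\alpha)$. Choose a unit vector with $\psi_j\propto e^{S_j}$ for $j\le r$ and $\psi_j=0$ for $j>r$. Then $D\psi=0$, so $Z=\sum_j\psi_j\gamma_{2j}$ commutes with $H$ and satisfies $Z^2=1$.

The operator $O=\sigma_0^x\sigma_r^x$ anticommutes with $\gamma_{2j}$ for $1\le j\le r$ and commutes with it for $j\le0$. Let $Z_-$ be the part of $Z$ with $j\le0$. Then

$$
2\langle O\rangle=\langle O+ZOZ\rangle=2\langle ZZ_-O\rangle,
$$

and hence $|\langle O\rangle|\le(\sum_{j\le0}\psi_j^2)^{1/2}$. Since $\psi_j\le e^{S_j-S_r}$, the limits of zero temperature and infinite volume give

$$
\mathcal C_r\le\min\Big(1,\sum_{j\le0}e^{S_j-S_r}\Big),\qquad [\mathcal C_r]\le\sum_{N\ge r}\big[\min(1,e^{-S_N})\big]. \tag{E3}
$$

It remains to control the rare weak fields. Truncate every logarithmic singularity at $\rho=\frac c2N^{-\tau}$. The truncated $\delta$ has variation $O(\log N)$ and mean $[\delta]+O(\rho)$. The Diophantine condition makes the discrepancy of the orbit decay as a power of $N$. By Koksma's inequality [17], the truncated sum is $N[\delta]+o(N)$, uniformly in $x$.

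Removing the truncation at the zeros of $J$ only increases the sum. By the hypothesis of Result III, at most one pair $(j,\theta)$, with $0\le j<N$ and $\theta$ a zero of $\Gamma$, has $\|x+j\alpha-\theta\|<\rho$. Let $d_N$ be the closest approach to a zero of $\Gamma$, with $d_N=1$ if there are no zeros. As the zeros are simple,

$$
e^{-S_N}\le e^{-N[\delta]+o(N)}/d_N .
$$

The phases with $d_N<s$ have measure $O(Ns)$. Thus, for $0<K<1$,

$$
[\min(1,K/d_N)]=O\big(NK(1+|\log K|)\big).
$$

Substitution in (E3) gives $[\mathcal C_r]\le e^{-r[\delta]+o(r)}$. Combining this with (E2) and Jensen's inequality $[\log\mathcal C_r]\le\log[\mathcal C_r]$ proves Result III.

### 3. The critical chain

Let $[\delta]=0$ and $q=q_m$, and take $i_\pm$ as in App. B. For a good phase and a chain of $2q$ sites, Eqs. (A1), (A2) and (B1) give $\log F=E_m+O(\log q)$. The lower bound comes from the entry $(i_+,i_-+q)$.

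The function $\log F$ has $L^2$ norm $O(q)$. By Cauchy–Schwarz, the remaining phases contribute $O(1)$ to its mean. Since $[\log(D^{-1})_{0r}]=O(1)$, Eq. (E1) gives the first part of Eq. (11).

For a good phase, now apply (E1) to the segment from $i_+$ to $i_-+2q$. Its corner entry and its $F$ both equal $e^{E_m}q^{O(1)}$. Therefore

$$
\sum_{i<q}\ \sum_{q<r<3q}\mathcal C_r(x+i\alpha)\ge q^{-O(1)}.
$$

Averaging over $x$ gives the second part of Eq. (11).

## Appendix F: Localisation length in the QP phases

Here we retain the signs of the sinusoidal couplings. The equations $D\psi=\epsilon\phi$ and $D^T\phi=\epsilon\psi$ propagate $(\psi_j,J_{j-1}\phi_{j-1})$ by the matrix

$$
\frac1{J_j\Gamma_j}\begin{pmatrix}\Gamma_j^2-\epsilon^2&-\epsilon\\ \epsilon J_j^2&J_j^2\end{pmatrix}.
$$

Remove the scalar prefactor and multiply by $w^2$, where $w=e^{2\pi i(x+j\alpha)}$. The result is a polynomial in $w$. At $w=0$ it is triangular, with diagonal entries of modulus $A_\Gamma^2/4$ and $A_J^2/4$.

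The logarithm of the norm of a product of these matrices is subharmonic in $e^{2\pi ix}$. Its phase average is therefore at least its value at the origin [12], which gives

$$
\xi_{\rm loc}^{-1}(\epsilon)\ge2\log\frac{\max(A_J,A_\Gamma)}2-[\log|J|]-[\log|\Gamma|].
$$

If $J$ has zeros, then $[\log|J|]=\log(A_J/2)$, and the right side is at least $-[\delta]$. If $\Gamma$ has zeros, it is likewise at least $[\delta]$. At $\epsilon=0$ the transfer matrix is diagonal and its Lyapunov exponent is $|[\delta]|$. This proves Eq. (10).
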